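\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kot}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hto}{\rightsquigarrow}
\newcommand{\wh}{\widehat}
\newcommand{\DCatSym}{\mathbb{C}\mathsf{atSym}_{\V}}
\newcommand{\DSym}{\mathbb{S}\mathsf{ym}_{\V}}
\newcommand{\BCatSym}{\mathsf{CatSym}_{\V}}
\newcommand{\BSym}{\mathsf{Sym}_{\V}}

\begin{document}

\title[The arithmetic product via generators]{The arithmetic product of coloured
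symmetric sequences via generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symmetric sequence, arithmetic product, double category, monoidal bicategory}
\subjclass[2020]{18N10, 18M80, 18M05}

\begin{abstract}
Gambino, Garner and Vasilakopoulou proved that the arithmetic product makes coloured
symmetric sequences, enriched in any cocomplete cartesian closed category, into a normal
oplax monoidal bicategory. We give a short, self-contained proof of this theorem and of
its double-categorical form. Composites and arithmetic products are presented by
generators, each constraint is a rule for rearranging generators, and each coherence axiom
is verified by evaluating its two sides on a single term.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Context, aim and motivation}
Symmetric sequences, or equivalently Joyal's species~\cite{Joyal}, can be multiplied in
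several ways. One is substitution, written $\circ$, whose monoids are operads. Another is
the arithmetic product $\kot$, which multiplies arities and was found by Maia and
M\'endez~\cite{MM} and by Dwyer and Hess~\cite{DH}. Dwyer and Hess related the two by a
non-invertible interchange map
\begin{equation}\label{eq:tau-type}
\tau\colon (N\circ M)\kot(N'\circ M')\longrightarrow (N\kot N')\circ(M\kot M')
\end{equation}
and suggested that it belongs to a duoidal structure. Garner and L\'opez
Franco~\cite{GLF} confirmed this, and Dan and Pfammatter~\cite{DP} have recently given a
second proof, which develops the methods of~\cite{DH}.

These results concern a single colour. With many colours, substitution becomes the
composition of a bicategory~\cite{FGHW,GJ}. Gambino, Garner and
Vasilakopoulou~\cite{GGV} showed that the arithmetic product then becomes a \emph{normal
oplax monoidal structure} on this bicategory. In~\cite{GGV2} they build on that work to
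extend the Boardman--Vogt tensor product to bimodules between coloured operads.

Their proof is the only one we know in the coloured case. It constructs monoidal double
categories of monoidal double functors, uses them to turn pseudomonoidal vertical monads
into monoidal horizontal ones, and equips the resulting Kleisli double categories with
oplax monoidal structures. It then applies this theory to a pseudo-commutative $2$-monad
extended to profunctors. Our aim is to prove the same theorem with none of these steps.

\subsection*{Main results}
Let $\V$ be a cocomplete cartesian closed category. We prove that the arithmetic product
gives a normal oplax monoidal structure on the double category of $\V$-enriched
categorical symmetric sequences (Theorem~\ref{thm:double}) and on its horizontal
bicategory (Theorem~\ref{thm:main}), and that both structures restrict to coloured
symmetric sequences. These are Theorems~10.9 and~10.10 of~\cite{GGV}, under the same
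hypotheses. We take definitions from that paper, but no results. We do not recover its
general theorems on Kleisli double categories.

The proof rests on three observations. First, $N\circ M$ is generated by formal
substitutions $m[n_i]_{i\in I}$, and $M\kot M'$ by formal products $m\kot m'$. If inputs
are indexed by arbitrary finite sets, the interchange map is simply
\[
m[n_i]_{i\in I}\kot m'[n'_j]_{j\in J}\ \longmapsto\
(m\kot m')[n_i\kot n'_j]_{(i,j)\in I\times J},
\]
and no shuffle permutation has to be computed. Secondly, because $\V$ is cartesian closed,
such terms can be nested and still generate, even though $\V$ need not be concrete. Every
axiom for the double category thus reduces to following one term along two short paths.
Thirdly, each $1$-cell in the coherence axioms for the bicategory has just one generator
for each output colour, and each $2$-cell in them preserves these generators. So those
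axioms require no calculation.

The ingredients have a history. Indexing by finite sets goes back to~\cite{Joyal}, and is
applied to the one-colour interchange map in~\cite{DH,DP}. Our $\tau$ is the coloured form
of that map, and the term notation is customary for operads. Passing from a monoidal
double category to a monoidal bicategory through the uniqueness of companions is the
method of Garner and Gurski~\cite{GG} and Shulman~\cite{Shulman}, adapted to the oplax
setting in~\cite[Theorem~4.11]{GGV}. Section~\ref{sec:bicat} is an elementary version of
it. Our contribution is to show that one calculus of generators handles the enrichment,
the colours and both levels of coherence.

\subsection*{Outline of the paper}
Section~\ref{sec:defs} states the structures to be built, and Section~\ref{sec:gen} sets
up the calculus of generators. Section~\ref{sec:double} treats the double category and
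Section~\ref{sec:bicat} the bicategory.

\section{Oplax monoidal structures}\label{sec:defs}

In this section we fix notation and put the definitions of~\cite[Section~4]{GGV} in the
form in which they will be checked.

A (pseudo) double category $\C$ has a category $\C_0$ of objects and vertical $1$-cells,
and a category $\C_1$ of horizontal $1$-cells $M\colon X\hto Y$ and $2$-morphisms. A
$2$-morphism lies \emph{over} $(f,g)$ if $f$ and $g$ are its vertical source and target.
It is \emph{globular}, or a \emph{$2$-cell}, if both are identities. The $2$-cells are
those of the horizontal bicategory. We write composition in $\C_1$ by juxtaposition, with
identities~$1$, and horizontal composition as $\circ$, with identities $\id_X$ and $\id_f$
and constraints
\[
a\colon (P\circ N)\circ M\to P\circ(N\circ M),\qquad
\ell\colon \id\circ M\to M,\qquad r\colon M\circ\id\to M .
\]
An oplax double functor $F$ has coherent natural $2$-cells
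$\xi\colon F(N\circ M)\to FN\circ FM$ and $\xi\colon F(\id)\to\id$. A \emph{vertical
transformation} $\beta\colon F\Rightarrow G$ consists of natural transformations
$F_0\Rightarrow G_0$ and $F_1\Rightarrow G_1$, compatible with source and target, such
that
\begin{equation}\label{eq:vert}
\xi\,\beta_{N\circ M}=(\beta_N\circ\beta_M)\,\xi,\qquad
\xi\,\beta_{\id}=\id_\beta\,\xi .
\end{equation}

In general, the unit of an oplax monoidal double category is a horizontal comonad. Ours
will be an identity comonad, with comultiplication
$\delta=\ell^{-1}=r^{-1}\colon\id\to\id\circ\id$. The unit is then a pseudo double functor,
and we build this into the definition.

\begin{defi}[Normal oplax monoidal double category]\label{def:double}
An \emph{oplax monoidal structure} on $\C$ consists of monoidal structures
$(\kot,\alpha,\lambda,\rho)$ on $\C_0$ and $\C_1$, with units $\mathbf 1$ and
$\id_{\mathbf 1}$, strictly preserved by source and target, together with natural
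$2$-cells $\tau$ as in~\eqref{eq:tau-type} and
$\eta\colon\id_X\kot\id_{X'}\to\id_{X\kot X'}$, such that
\begin{align}
a\,(\tau\circ1)\,\tau&=(1\circ\tau)\,\tau\,(a\kot a),\label{ax:a}\\
\ell\,(\eta\circ1)\,\tau&=\ell\kot\ell,
  & r\,(1\circ\eta)\,\tau&=r\kot r,\label{ax:lr}\\
(\alpha\circ\alpha)\,\tau\,(\tau\kot1)&=\tau\,(1\kot\tau)\,\alpha,
  & \id_\alpha\,\eta\,(\eta\kot1)&=\eta\,(1\kot\eta)\,\alpha,\label{ax:alpha}\\
(\lambda\circ\lambda)\,\tau\,(\delta\kot1)&=\lambda,
  & \id_\lambda\,\eta&=\lambda,\label{ax:lambda}\\
(\rho\circ\rho)\,\tau\,(1\kot\delta)&=\rho,
  & \id_\rho\,\eta&=\rho.\label{ax:rho}
\end{align}
It is \emph{normal} if $\eta$ is invertible, and $\tau$ is invertible whenever $M$ and $N$
are identities or $M'$ and $N'$ are identities.
\end{defi}

Equations~\eqref{ax:a} and~\eqref{ax:lr} make $\kot$ an oplax double functor. The others
are~\eqref{eq:vert} for $\alpha$, $\lambda$ and $\rho$.

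Now let $\mathcal K$ be a bicategory with an oplax functor
$(\kot,\tau,\eta)\colon\mathcal K\times\mathcal K\to\mathcal K$. A $1$-cell $A$ is
\emph{central} if the $2$-cells
\begin{equation}\label{eq:central}
\begin{aligned}
(M\kot(N\circ A))\kot P&\longrightarrow((M\kot N)\kot P)\circ((\id\kot A)\kot\id),\\
(M\kot(A\circ N))\kot P&\longrightarrow((\id\kot A)\kot\id)\circ((M\kot N)\kot P)
\end{aligned}
\end{equation}
are always invertible. They are obtained by composing $M$ and $P$ with identities and then
applying $\tau(\tau\kot1)$. The purpose of centrality is to allow a pseudonatural
transformation $\theta\colon F\Rightarrow G$ to be tensored with an identity. The
transformation $\theta\kot1$ has components $\theta_X\kot\id$ and pseudonaturality cells
\begin{equation}\label{eq:whisker}
\tau\,(\theta_M\kot r^{-1}\ell)\,\tau^{-1}\colon
(\theta_Y\kot\id)\circ(FM\kot N)\longrightarrow(GM\kot N)\circ(\theta_X\kot\id),
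\end{equation}
and $1\kot\theta$ is defined likewise.

\begin{defi}[Normal oplax monoidal bicategory]\label{def:bicat}
An \emph{oplax monoidal structure} on $\mathcal K$ consists of:
\begin{itemize}
\item oplax functors $\kot\colon\mathcal K\times\mathcal K\to\mathcal K$ and
$1\to\mathcal K$;
\item pseudonatural equivalences for associativity and the two unit laws, with central
components;
\item invertible modifications $\pi,\mu,L,R$ filling the pentagon and the middle, left and
right unit triangles;
\end{itemize}
subject to the three axioms for a monoidal bicategory, namely the $4$-cocycle condition
and the two normalisation conditions of~\cite{GPS}. It is \emph{normal} if the unit and
all the oplax functors $X\kot(-)$ and $(-)\kot X$ are pseudofunctors.
\end{defi}

\section{Symmetric sequences and their generators}\label{sec:gen}

We now describe substitution and the arithmetic product by generators and relations. From
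here on, $\V$ is a cocomplete cartesian closed category, $W,X,Y,Z$ are small
$\V$-categories, and functors and natural transformations involving them are enriched.

We use generalised elements: $m\in A$ means a morphism $U\to A$ of $\V$, and a formula in
several variables denotes a morphism out of the product of their domains. Variables may be
repeated or discarded because $\V$ is cartesian. Because it is closed, finite products
preserve coends and jointly epimorphic families in each variable. We also use the Yoneda
lemma and the Fubini theorem for coends~\cite{Kelly}.

Let $SY$ have as objects the finite families $y=(y_i)_{i\in I}$ of objects of $Y$, with
\[
SY[\bar y,y]=\coprod_{\sigma\colon\bar I\cong I}\ \prod_{i\in\bar I}Y[\bar y_i,y_{\sigma i}].
\]
An equation involving a morphism of $SY$ can be checked on each summand, where the
morphism is the composite of a family $(d_i)$ of morphisms of $Y$ and a \emph{reindexing}
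$\sigma$. One usually takes only lists, indexed by $\{1,\dots,n\}$. Allowing all finite
sets is a matter of notation: we fix an enumeration of each finite set, which makes every
family isomorphic to a list, and evaluate functors at families through these isomorphisms.
Coends are taken over lists.

For families $z^i=(z^i_k)_{k\in K_i}$, $y=(y_i)_{i\in I}$ and $y'=(y'_j)_{j\in J}$, put
\[
\textstyle\sum_i z^i=(z^i_k)_{(i,k)},\qquad y\kot y'=\bigl((y_i,y'_j)\bigr)_{(i,j)} .
\]
Both operations are functorial. For instance, $\kot\colon SY\times SY'\to S(Y\times Y')$
sends $(\sigma,(d_i))$ and $(\sigma',(d'_j))$ to
$(\sigma\times\sigma',((d_i,d'_j))_{(i,j)})$. On lists, with the lexicographic
enumeration, these operations are concatenation and the product used in~\cite{GGV}.

\begin{defi}[Symmetric sequences]
A \emph{categorical symmetric sequence} $M\colon X\hto Y$ is a functor
$SY^{\op}\times X\to\V$. It is a \emph{coloured symmetric sequence} if $X$ and $Y$ are
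sets, regarded as discrete $\V$-categories. A \emph{$2$-morphism} $\phi\colon M\to Q$ over
functors $(f,g)$ is a natural family of maps $M(y,x)\to Q(gy,fx)$.
\end{defi}

We call $y$ the \emph{inputs} and $x$ the \emph{output} of $m\in M(y,x)$, and write
$h\cdot m$ and $m\cdot c$ for the actions of morphisms $h$ of $X$ and $c$ of $SY$.

\subsection*{Substitution}
The composite of $M\colon X\hto Y$ and $N\colon Y\hto Z$ is
\[
(N\circ M)(z,x)=\int^{y\in SY}\!\!\int^{(z^i)}
SZ\bigl[z,\textstyle\sum_i z^i\bigr]\times M(y,x)\times\prod_i N(z^i,y_i).
\]
Elements $m\in M(y,x)$ and $n_i\in N(z^i,y_i)$, together with the identity of
$\sum_iz^i$, give an element
\[
m[n_i]=m[n_i]_{i\in I}\in(N\circ M)\bigl(\textstyle\sum_iz^i,x\bigr).
\]
By the Yoneda lemma, a $2$-morphism out of $N\circ M$ is the same as an assignment on
these terms which respects the relations
\begin{align}
(h\cdot m)[n_i]&=h\cdot(m[n_i]),\tag{C1}\label{C1}\\
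m[n_i\cdot c_i]&=m[n_i]\cdot\textstyle\sum_ic_i,\tag{C2}\label{C2}\\
(m\cdot(d_i))[n_i]&=m[d_i\cdot n_i],\tag{C3}\label{C3}\\
(m\cdot\sigma)[n_{\sigma i}]_{i\in\bar I}&=m[n_i]_{i\in I}\cdot\tilde\sigma,
\tag{C4}\label{C4}
\end{align}
where $\tilde\sigma(i,k)=(\sigma i,k)$. The first two describe the actions, and the last
two are the relations of the coend over $y$.

The identity is $\id_X(y,x)=SX[y,(x)]$. We write $e_x$, or just $e$, for the identity
morphism in $\id_X((x),x)$. On $2$-morphisms,
$(\psi\circ\phi)(m[n_i])=\phi(m)[\psi(n_i)]$ and $\id_f(e_x)=e_{fx}$. The constraints are
the Fubini and Yoneda isomorphisms, which act by
\begin{equation}\label{eq:alr}
a\colon m[n_i[p_{ik}]]\mapsto(m[n_i])[p_{ik}],\qquad
\ell\colon m[e]\mapsto m,\qquad r\colon e[m]\mapsto m ,
\end{equation}
up to the reindexings explained in Convention~\ref{conv} below. This is the bicategory
$\BCatSym$ of~\cite{FGHW,GJ}, with $1$-cells directed as in~\cite{GGV}. The
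rules~\eqref{eq:alr} are visibly natural for all $2$-morphisms, globular or not, so we have
a double category $\DCatSym$ with functors as vertical $1$-cells. Restricting the objects
to sets gives $\BSym$ and $\DSym$.

\subsection*{The arithmetic product}
For $M\colon X\hto Y$ and $M'\colon X'\hto Y'$, the \emph{arithmetic product}
$M\kot M'\colon X\times X'\hto Y\times Y'$ is
\begin{equation}\label{eq:arith}
(M\kot M')(w,(x,x'))=\int^{y,y'}S(Y\times Y')[w,y\kot y']\times M(y,x)\times M'(y',x').
\end{equation}
It has elements $m\kot m'\in(M\kot M')(y\kot y',(x,x'))$, and a $2$-morphism out of it is
the same as an assignment on these terms which respects
\begin{equation}
(h\cdot m\cdot c)\kot(h'\cdot m'\cdot c')=(h,h')\cdot(m\kot m')\cdot(c\kot c').
\tag{T}\label{T}
\end{equation}
Putting $(\phi\kot\phi')(m\kot m')=\phi(m)\kot\phi'(m')$ makes $\kot$ a functor. In terms,
square brackets bind more tightly than~$\kot$.

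\subsection*{Generators}
A collection of elements $t\colon U_t\to M(y_t,x_t)$ \emph{generates} $M$ if, for all $y$
and $x$, the action maps $U_t\times SY[y,y_t]\to M(y,x)$ with $x_t=x$ are jointly
epimorphic. Two $2$-morphisms $M\to Q$ over the same functors are equal as soon as they
agree on a generating collection. The identity maps of the objects $M(y,x)$ always
generate, and letters such as $m,n,p$ will stand for these generic elements.

\begin{lem}\label{lem:gen}
The elements $e_x$ generate $\id_X$. If elements $t$, $t'$ and $s$ generate $M$, $M'$ and
$N$ respectively, then the terms $t\kot t'$ generate $M\kot M'$, and the well-formed terms
$t[s_i]$ generate $N\circ M$.
\end{lem}

\begin{proof}
The first claim is clear. Jointly epimorphic families are closed under composition and
finite products, and the coprojections of a coend or coproduct form such a family. So
$N\circ M$ is covered by the elements $(t\cdot c)[n_i]\cdot c'$, with $c$ in a single
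summand of a hom-object of $SY$. By~\eqref{C3} and~\eqref{C4} these have the form
$t[n_i]\cdot c'$, for new $n_i$ and $c'$. Now cover each $n_i$ by elements $s_i\cdot c_i$,
and move the $c_i$ outside by~\eqref{C2}. Similarly, $M\kot M'$ is covered by the elements
$((t\cdot c)\kot(t'\cdot c'))\cdot c''$, and~\eqref{T} moves $c$ and $c'$ outside.
\end{proof}

\begin{conv}[Indices]\label{conv}
Give each letter its own variable to index its inputs. The inputs of a term are then
indexed by tuples of these variables, where we omit the index of the single input of an
$e$. For example, if $m,n_i,m',n'_j$ have variables $i,k,j,l$, then the inputs of
\[
m[n_i]\kot m'[n'_j]\qquad\text{and}\qquad(m\kot m')[n_i\kot n'_j]
\]
are indexed by $((i,k),(j,l))$ and $((i,j),(k,l))$ respectively. A rule $t\mapsto t'$ means
that $t$ is sent to $t'\cdot\sigma$, where $\sigma$ is the bijection of index sets
\emph{which preserves the value of every variable}.

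It is safe to omit $\sigma$. Such bijections compose, and by~\eqref{C2}, \eqref{C4}
and~\eqref{T}, reindexing a subterm by one of them reindexes the whole term by one of them.
So rules can be applied inside terms and in succession. If two such calculations lead from
$t$ to the same term $t'$, they give the same element, since only one bijection between the
two index sets preserves all the variables.
\end{conv}

\section{The double category of symmetric sequences}\label{sec:double}

We give the vertical category of $\DCatSym$ its cartesian monoidal structure, with unit the
terminal $\V$-category~$\mathbf 1$. The remaining data of Definition~\ref{def:double} are
defined by five rules:
\begin{equation}\label{eq:rules}
\begin{gathered}
\alpha\colon(m\kot m')\kot m''\mapsto m\kot(m'\kot m''),\qquad
\lambda\colon e\kot m\mapsto m,\qquad \rho\colon m\kot e\mapsto m,\\
\eta\colon e_x\kot e_{x'}\mapsto e_{(x,x')},\qquad
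\tau\colon m[n_i]\kot m'[n'_j]\mapsto(m\kot m')[n_i\kot n'_j].
\end{gathered}
\end{equation}
Here $\alpha,\lambda,\rho$ lie over the constraints of the cartesian product, and
$\eta,\tau$ are globular.

\begin{lem}\label{lem:rules}
The rules~\eqref{eq:rules} define natural families of $2$-morphisms, of which
$\alpha,\lambda,\rho,\eta$ are invertible.
\end{lem}

\begin{proof}
Since products preserve coends, the universal properties of Section~\ref{sec:gen} can be
applied to one argument at a time. The source and target of $\alpha$ both classify
assignments on triples $(m,m',m'')$ which are natural in each argument. By the Yoneda
lemma, the source and target of $\lambda$, and of $\rho$, both classify natural assignments
on elements $m$. Likewise, those of $\eta$ both classify families of unary elements natural
in $(x,x')$. This gives the four isomorphisms.

For $\tau$, we must check \eqref{C1}--\eqref{C4} in each of the two arguments. By symmetry
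we fix $m'$ and the $n'_j$. Written in full, the proposed value is
\[
\Theta(m,n_i)=(m\kot m')[n_i\kot n'_j]\cdot D,\qquad
D\colon((i,k),(j,l))\mapsto((i,j),(k,l)).
\]
The definitions of $\sum$ and $\kot$ on morphisms give
\[
\Bigl(\sum\nolimits_{(i,j)}c_i\kot1\Bigr)\,D=D\,\Bigl(\bigl(\sum\nolimits_ic_i\bigr)\kot1\Bigr),
\qquad \widetilde{\sigma\times1}\;D=D\,(\tilde\sigma\kot1).
\]
Using~\eqref{T} and then the corresponding relation in the target, we find
\begin{align*}
\Theta(h\cdot m,n_i)&=((h,1)\cdot(m\kot m'))[n_i\kot n'_j]\cdot D
  &&=(h,1)\cdot\Theta(m,n_i),\\
\Theta(m,n_i\cdot c_i)&=(m\kot m')[(n_i\kot n'_j)\cdot(c_i\kot1)]\cdot D
  &&=\Theta(m,n_i)\cdot((\textstyle\sum_ic_i)\kot1),\\
\Theta(m\cdot(d_i),n_i)&=((m\kot m')\cdot((d_i,1))_{(i,j)})[n_i\kot n'_j]\cdot D
  &&=\Theta(m,d_i\cdot n_i),\\
\Theta(m\cdot\sigma,n_{\sigma i})&=((m\kot m')\cdot(\sigma\times1))[n_{\sigma i}\kot n'_j]\cdot D
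  &&=\Theta(m,n_i)\cdot(\tilde\sigma\kot1),
\end{align*}
as required. Finally, $2$-morphisms act on a term by replacing each letter $m$ with
$\phi(m)$ and each $e_x$ with $e_{fx}$. This commutes with all five rules, so naturality
follows from Lemma~\ref{lem:gen}.
\end{proof}

\begin{lem}\label{lem:normal}
The $2$-cell $\tau(\delta\kot1)\colon\id_X\kot(N\circ M)\to(\id_X\kot N)\circ(\id_X\kot M)$
is invertible, and so is its counterpart with $\id_X$ on the right.
\end{lem}

\begin{proof}
Write a family in $X\times Y$ as $(w,y)=((w_i,y_i))_{i\in I}$. We have
\[
S(X\times Y)[(w,y),(x)\kot\bar y]\cong\prod_iX[w_i,x]\times SY[y,\bar y],
\]
because the first factor does not depend on the bijection indexing a summand. Two
applications of the Yoneda lemma to~\eqref{eq:arith} therefore give
\[
(\id_X\kot M)((w,y),(x,x'))\cong\prod_iX[w_i,x]\times M(y,x'),
\]
with the componentwise actions. Write elements of the right-hand side as
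$\langle h_i;m\rangle$, so that $e_x\kot m=\langle1_x;m\rangle$. Define a $2$-cell in the
opposite direction to $\tau(\delta\kot1)$ by
\[
\langle h_i;m\rangle\bigl[\langle h_{ik};n_i\rangle\bigr]\ \longmapsto\
\langle h_ih_{ik};m[n_i]\rangle .
\]
This respects \eqref{C1}--\eqref{C4}: in the first component because composition in $X$ is
associative, and in the second because $m[n_i]$ does. It sends $(e\kot m)[e\kot n_i]$ to
$e\kot m[n_i]$, and $\tau(\delta\kot1)$ does the reverse. These terms generate by
Lemma~\ref{lem:gen}, so the two $2$-cells are inverse. The other case is symmetric.
\end{proof}

\begin{thm}\label{thm:double}
The arithmetic product, with the constraints~\eqref{eq:rules}, is a normal oplax monoidal
structure on the double category $\DCatSym$. It restricts to one on $\DSym$.
\end{thm}

\begin{proof}
The two sides of each axiom lie over the same functors, so by Lemma~\ref{lem:gen} it is
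enough to compare them on generators. The domain of~\eqref{ax:a} is generated by the terms
$m[n_i[p_{ik}]]\kot m'[n'_j[p'_{jl}]]$. The left-hand side sends such a term successively to
\[
(m\kot m')\bigl[n_i[p_{ik}]\kot n'_j[p'_{jl}]\bigr],\quad
(m\kot m')\bigl[(n_i\kot n'_j)[p_{ik}\kot p'_{jl}]\bigr],\quad
\bigl((m\kot m')[n_i\kot n'_j]\bigr)[p_{ik}\kot p'_{jl}],
\]
and the right-hand side sends it to
\[
(m[n_i])[p_{ik}]\kot(m'[n'_j])[p'_{jl}],\quad
\bigl(m[n_i]\kot m'[n'_j]\bigr)[p_{ik}\kot p'_{jl}],\quad
\bigl((m\kot m')[n_i\kot n'_j]\bigr)[p_{ik}\kot p'_{jl}].
\]
The results agree. The table lists all the remaining axioms. In each row, the last entry is
obtained from the middle one by applying~\eqref{eq:alr} and~\eqref{eq:rules} along either
side of the axiom, with $\delta(e)=e[e]$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{Axiom}&\text{Generator}&\text{Value of both sides}\\ \hline
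\text{pentagon}&((m\kot m')\kot m'')\kot m'''&m\kot(m'\kot(m''\kot m'''))\\
\text{triangle}&(m\kot e)\kot m'&m\kot m'\\
\text{\eqref{ax:lr}, first}&m[e]\kot m'[e]&m\kot m'\\
\text{\eqref{ax:lr}, second}&e[m]\kot e[m']&m\kot m'\\
\text{\eqref{ax:alpha}, first}&(m[n_i]\kot m'[n'_j])\kot m''[n''_k]
   &(m\kot(m'\kot m''))[n_i\kot(n'_j\kot n''_k)]\\
\text{\eqref{ax:alpha}, second}&(e\kot e)\kot e&e\\
\text{\eqref{ax:lambda}, first}&e\kot m[n_i]&m[n_i]\\
\text{\eqref{ax:rho}, first}&m[n_i]\kot e&m[n_i]\\
\text{\eqref{ax:lambda} and \eqref{ax:rho}, second}&e\kot e&e
\end{array}
\]
Normality follows from Lemmas~\ref{lem:rules} and~\ref{lem:normal}, since $\delta$ is
invertible. Discrete $\V$-categories are closed under finite products, because products in
$\V$ preserve the initial object in each variable. Hence the structure restricts to the
full double subcategory $\DSym$.
\end{proof}

\begin{rmk}
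In Lemma~\ref{lem:normal}, the identity cannot be replaced by an arbitrary unary sequence.
Take $\V=\mathsf{Set}$ and one colour. Let $M$ be a single binary operation, $N'$ a set $K$
of unary operations, and $M'$ and $N$ identities. In arity two, $\tau$ is then the diagonal
$K\to K\times K$. The same diagonal shows that~\cite[Lemma~10.8(iii)]{GGV}, on the strength
of $S$, is stated too generally: for terminal categories, the identity profunctor and the
profunctor $K$, its comparison map in arity $n$ is
$\mathfrak S_n\times K\to\mathfrak S_n\times K^n$. That lemma is used only when the repeated
profunctor is a companion. In that case it holds, so the main theorem of~\cite{GGV} is
unaffected.
\end{rmk}

\section{The bicategory of symmetric sequences}\label{sec:bicat}

Throughout this section, $\C=\DCatSym$. To pass to the horizontal bicategory we must
replace the vertical isomorphisms $\alpha,\lambda,\rho$ by horizontal $1$-cells. We use the
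following form of the notion of companion.

\begin{defi}[Graph]
A \emph{graph} of an isomorphism of $\V$-categories $f\colon X\to Y$ is a symmetric
sequence $A\colon X\hto Y$ with an invertible $2$-morphism $u\colon\id_X\to A$ over
$(1_X,f)$. The elements $u(e_x)\in A((fx),x)$ are its \emph{points}, and we denote them
again by $e$.
\end{defi}

The points generate $A$. Every $f$ has a graph, namely $A(y,x)=\id_X(f^{-1}y,x)$, and
$\id_X$ is a graph of $1_X$.

\begin{lem}\label{lem:graph}
Let $A$ and $A'$ be graphs of $f$ and $f'$, with points $e$ and $e'$.
\begin{enumerate}[(i)]
\item\label{g:unique} If $f=f'$, exactly one $2$-cell $A\to A'$ preserves points, and it is
invertible.
\item\label{g:absorb} For composable $M$ and $N$, the rules $m\mapsto e[m]$ and
$n\mapsto n[e]$ define invertible $2$-morphisms $M\to M\circ A$ over $(f^{-1},1)$ and
$N\to A\circ N$ over $(1,f)$.
\item\label{g:closed} $A\kot A'$ is a graph of $f\times f'$ with points $e\kot e'$. When
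defined, $A'\circ A$ is a graph of $f'f$ with points $e[e']$.
\item\label{g:central} The $2$-cell~\eqref{eq:tau-type} is invertible if $M$ and $M'$ are
graphs, or if $N$ and $N'$ are graphs. In particular, every graph is central.
\end{enumerate}
\end{lem}

\begin{proof}
In~\ref{g:unique}, the $2$-cell is $u'u^{-1}$, and it is unique because points generate.
The $2$-morphisms in~\ref{g:absorb} are $(1\circ(u\,\id_{f^{-1}}))\,r^{-1}$ and
$(u\circ1)\,\ell^{-1}$. For~\ref{g:closed}, use $(u\kot u')\,\eta^{-1}$, and $u$ followed by
the isomorphism $A\to A'\circ A$ of~\ref{g:absorb}. For~\ref{g:central}, we have
\[
\tau(e[n]\kot e'[n'])=(e\kot e')[n\kot n'],\qquad
\tau(m[e]\kot m'[e'])=(m\kot m')[e\kot e'].
\]
By~\ref{g:absorb} and~\ref{g:closed}, each equation says that $\tau$ composed with one
isomorphism is another, so $\tau$ is invertible. If $A$ is a graph then so is $\id\kot A$,
and every instance of $\tau$ in~\eqref{eq:central} is of one of these two kinds.
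\end{proof}

Let $\beta\colon F\Rightarrow G$ be an invertible vertical transformation between oplax
double functors $\C^n\to\C$. Choose a graph $\wh\beta_X$ of each $\beta_X$, and for
$M\colon X\hto Y$ in $\C^n$ define
\begin{equation}\label{eq:lift}
\wh\beta_M\colon\wh\beta_Y\circ FM\longrightarrow GM\circ\wh\beta_X,\qquad
m[e]\mapsto e[\beta m]\quad(m\in FM).
\end{equation}
This is $\beta_M$ composed with two isomorphisms from Lemma~\ref{lem:graph}\ref{g:absorb}
whose vertical boundaries cancel its own. So it is an invertible $2$-cell, natural in $M$.
We call $\wh\beta$ a \emph{lift} of $\beta$.

\begin{lem}\label{lem:lift}
\leavevmode
\begin{enumerate}[(i)]
\item\label{l:pseudo} A lift is a pseudonatural transformation between the induced oplax
functors of horizontal bicategories.
\item\label{l:closed} The identity pseudonatural transformation is a lift of the identity.
If $\wh\beta$ and $\wh\gamma$ are lifts, then $\wh\gamma\circ\wh\beta$, $\wh\beta\kot1$,
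$1\kot\wh\beta$ and the precomposite of $\wh\beta$ with an oplax double functor
$K\colon\C^p\to\C^n$ are lifts of $\gamma\beta$, $\beta\kot1$, $1\kot\beta$ and $\beta K$.
\item\label{l:unique} For two lifts of the same $\beta$, the point-preserving $2$-cells
between their components form an invertible modification.
\item\label{l:equiv} A lift is a pseudonatural equivalence with central components.
\end{enumerate}
\end{lem}

\begin{proof}
For~\ref{l:pseudo}, the two axioms are
\[
(\xi\circ1)\,\wh\beta_{N\circ M}
=a^{-1}(1\circ\wh\beta_M)\,a\,(\wh\beta_N\circ1)\,a^{-1}\,(1\circ\xi),
\qquad
\ell\,(\xi\circ1)\,\wh\beta_{\id}=r\,(1\circ\xi).
\]
In the first, the five maps following $1\circ\xi$ act by
\[
(m[n_i])[e]\mapsto m[n_i[e]]\mapsto m[e[\beta n_i]]\mapsto(m[e])[\beta n_i]
\mapsto(e[\beta m])[\beta n_i]\mapsto e[(\beta m)[\beta n_i]].
\]
They therefore send $w[e]$ to $e[(\beta_N\circ\beta_M)w]$ for every $w\in FN\circ FM$. So
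the two sides send a generator $t[e]$ to $e[\xi\beta t]$ and
$e[(\beta_N\circ\beta_M)\xi t]$, which are equal by~\eqref{eq:vert}. For the second axiom,
let $u$ be the structure map of $\wh\beta_X$. Then $r(w[e])=u(w)=\ell(e[\id_\beta w])$ for
$w\in\id_{FX}$, as one sees by taking $w=e$. By~\eqref{eq:vert}, both sides send $t[e]$ to
$u(\xi t)$.

For~\ref{l:closed}, the components are graphs by Lemma~\ref{lem:graph}\ref{g:closed}, so
we need only check~\eqref{eq:lift}. This is immediate for precomposites, and for the
identity, whose pseudonaturality cell is $r^{-1}\ell$. The pseudonaturality cell of
$\wh\gamma\circ\wh\beta$ acts by
\[
m[e[e']]\mapsto(m[e])[e']\mapsto(e[\beta m])[e']\mapsto e[(\beta m)[e']]
\mapsto e[e'[\gamma\beta m]]\mapsto(e[e'])[\gamma\beta m].
\]
That of $\wh\beta\kot1$ is~\eqref{eq:whisker}, which is defined by
Lemma~\ref{lem:graph}\ref{g:central} and acts by
\[
(m\kot n)[e\kot e']\mapsto m[e]\kot n[e']\mapsto e[\beta m]\kot e'[n]
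\mapsto(e\kot e')[\beta m\kot n].
\]
Both have the required form, and $1\kot\wh\beta$ is symmetric.

For~\ref{l:unique}, let $e$ and $e'$ be the points of the two lifts. Both sides of the
modification axiom send $m[e]$ to $e'[\beta m]$. For~\ref{l:equiv}, a lift of $\beta^{-1}$
is a pseudoinverse by~\ref{l:closed} and~\ref{l:unique}, and graphs are central.
\end{proof}

\begin{thm}\label{thm:main}
Let $\V$ be a cocomplete cartesian closed category. The arithmetic product~\eqref{eq:arith}
is the tensor product of a normal oplax monoidal structure on the bicategory $\BCatSym$.
This structure restricts to the bicategory $\BSym$ of coloured symmetric sequences.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:double}, $\kot$ is an oplax functor on $\BCatSym$ which is pseudo in
each variable, and the unit $\mathbf 1$ is a pseudofunctor. Choose lifts
$\wh\alpha,\wh\lambda,\wh\rho$ of $\alpha,\lambda,\rho$. By
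Lemma~\ref{lem:lift}\ref{l:equiv}, they are pseudonatural equivalences with central
components.

By Lemma~\ref{lem:lift}\ref{l:closed}, the source and target required for $\pi$ are lifts
of the two sides of the pentagon identity in $\C$. Those for $\mu$, $L$ and $R$ are lifts of
the two sides of
\[
(1\kot\lambda)\,\alpha=\rho\kot1,\qquad \lambda\,\alpha=\lambda\kot1,\qquad
(1\kot\rho)\,\alpha=\rho .
\]
These four identities hold in the monoidal categories $\C_0$ and $\C_1$. So
Lemma~\ref{lem:lift}\ref{l:unique} provides invertible modifications $\pi,\mu,L,R$ whose
components preserve points.

It remains to verify the three axioms. At a given tuple of objects, each of them equates two
parallel pasted $2$-cells. Every $1$-cell in the pastings is built by $\circ$ and $\kot$
from identities and components of $\wh\alpha,\wh\lambda,\wh\rho$. It is therefore a graph,
with the points given by Lemma~\ref{lem:graph}\ref{g:closed}. The $2$-cells are built by
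composition, $\circ$, $\kot$ and inversion from:
\begin{itemize}
\item identities, and the constraints $a,\ell,r,\tau,\eta$ at graphs, which preserve points
by~\eqref{eq:alr} and~\eqref{eq:rules};
\item components of $\pi,\mu,L,R$, which preserve points by construction;
\item pseudonaturality cells of $\wh\alpha,\wh\lambda,\wh\rho$ at graphs, which preserve
points by~\eqref{eq:lift}, since $\alpha,\lambda,\rho$ do so by~\eqref{eq:rules}.
\end{itemize}
Each of the four operations takes point-preserving $2$-cells to point-preserving $2$-cells.
So both sides of each axiom preserve points, and they are equal because points generate.

Finally, $\BSym$ is the full sub-bicategory on a class of objects which contains
$\mathbf 1$ and is closed under products. All the data and axioms therefore restrict to it.
\end{proof}

\end{document}
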